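\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\zfc}{\mathsf{ZFC}}
\newcommand{\res}{\mathord{\upharpoonright}}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\hgt}{ht}

\subjclass[2020]{Primary 03E35; Secondary 03E17, 03E05, 54A35, 54D80.}
\keywords{Gruff ultrafilter, P-point, ultrafilter number, dominating number, minimal idempotent, c.c.c.\ forcing.}

\begin{document}

\title{Gruff ultrafilters without P-points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An ultrafilter on $\mathbb Q$ is \emph{gruff} if it is generated by perfect sets. We prove that every model of $\zfc$ has a c.c.c.\ extension with gruff ultrafilters and no P-points. The gruff ultrafilter is built from a single convergent sequence of ultrafilters on $\omega\times\omega$. The same construction gives gruff ultrafilters when $\mathfrak u\leq\mathfrak d$ and $\cf(\mathfrak d)>\aleph_1$, and also when $\mathfrak b>\aleph_1$ and some P-point has no selective ultrafilter below it.
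\end{abstract}
\maketitle

\section{Introduction}

A point of the \v Cech--Stone compactification of $\mathbb Q$ is a maximal filter of closed sets, and such a filter need not decide every subset of $\mathbb Q$. In 1992, van Douwen~\cite{vd} studied those that do. Trivial examples live on closed discrete sets, and he singled out the opposite case, in which the generating sets have no isolated points.

\begin{definition}
A nonprincipal ultrafilter on $\mathbb Q$ is \textbf{gruff} if each of its elements contains a perfect set (a closed set without isolated points) that belongs to the ultrafilter.
\end{definition}

We write $S^{(\xi)}$ for the Cantor--Bendixson derivatives of $S\subseteq\mathbb Q$, so that $S$ is scattered if and only if $S^{(\xi)}=\varnothing$ for some $\xi<\omega_1$. A closed set is the union of a perfect set and a scattered set. Hence an ultrafilter is gruff as soon as it has a base of closed sets and contains no scattered set.

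Van Douwen asked whether gruff ultrafilters exist in $\zfc$, and constructed one from $\mathrm{cov}(\mathcal M)=\mathfrak c$. Copl\'akov\'a and Hart~\cite{ch} used $\mathfrak b=\mathfrak c$, while Ciesielski and Pawlikowski~\cite{cp} and Mill\'an~\cite{millan} used the Covering Property Axiom. Fern\'andez-Bret\'on and Hru\v s\'ak~\cite{fh} obtained gruff ultrafilters from $\mathfrak d=\mathfrak c$, from the parametrized diamond $\diamondsuit(\mathfrak r_P)$, and from a strong version of the pathways of P.~E.~Cohen~\cite{cohen}. Their claim about the Random model was withdrawn in a corrigendum, and was later proved by Dow and Guzm\'an~\cite{dg} for fewer than $\aleph_\omega$ Random reals.

Every one of these hypotheses also yields a P-point, mostly by a parallel construction (see~\cite{ketonen,cp,cohen,dg}; the ultrafilter obtained from $\diamondsuit(\mathfrak r_P)$ maps onto one generated by a tower). The two classes have been compared by Balderas and Guzm\'an~\cite{bg}. Shelah proved that there may be no P-points~\cite{wimmers}, so it is natural to ask whether the existence of a gruff ultrafilter already implies that of a P-point.

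Our main result, Corollary~\ref{main}, is that it does not: \emph{every model of $\zfc$ has a c.c.c.\ extension in which there is a gruff ultrafilter and there are no P-points}. None of the earlier constructions can work in such a model, so we need a new one. In Section~2 we build a gruff ultrafilter from a certain convergent sequence of ultrafilters. In Section~3 we find such sequences under two hypotheses. One is that $\mathfrak u\leq\mathfrak d$ and $\cf(\mathfrak d)>\aleph_1$; apart from the restriction on the cofinality, this replaces $\mathfrak c$ by $\mathfrak u$ in the theorem of~\cite{fh}. The other concerns P-points with no selective ultrafilter below them. In Section~4 we force such a sequence to exist in a model without P-points. These results do not decide van Douwen's question, and we obtain only part of the implication from P-points to gruff ultrafilters.

We first fix a convenient copy of $\mathbb Q$. Let $X$ be the set of finite sequences of natural numbers of odd length. The sets
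\[
X(s,N)=\{s\}\cup\{t\in X: s\subsetneq t\text{ and }t(|s|)\geq N\}
\]
form a clopen base for a Hausdorff topology without isolated points. By Sierpi\'nski's theorem, $X$ is homeomorphic to $\mathbb Q$. Let $W$ be the set of finite \emph{words} over the alphabet $\omega\times\omega$. For a nonempty word, put
\[
\nu\big((m_0,n_0)\cdots(m_r,n_r)\big)=\langle m_0,n_0,\dots,m_{r-1},n_{r-1},m_r\rangle\in X.
\]
Call $D\subseteq\omega\times\omega$ \emph{narrow} if $\{n:(m,n)\in D\}$ is finite for every $m$. Given $B\subseteq W$, let $H(B,D)$ be the set of nonempty words $v$ such that
\[
v'\in B\iff v\in B
\]
for every initial segment $v'$ of $v$ that ends with a letter outside $D$.

\begin{lemma}\label{reduction}
Let $p$ be an ultrafilter on the nonempty words. Suppose that for every $B\subseteq W$ there is a narrow $D$ with $H(B,D)\in p$, and that $\nu^{-1}(S)\notin p$ for every scattered $S\subseteq X$. Then $\nu(p)$ is gruff.
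\end{lemma}

\begin{proof}
We only need to find a base of closed sets. Given $A\in\nu(p)$, let $B=\nu^{-1}(A)$, choose $D$ for $B$, and let $C=\nu[B\cap H(B,D)]\in\nu(p)$. We show that $\overline C\subseteq A$.

Let $s\notin A$ have last entry $m$, and take $N$ such that $(m,n)\notin D$ for all $n\geq N$. Suppose that $v\in B\cap H(B,D)$ and $\nu(v)\in X(s,N)$. Since $\nu(v)\neq s$, the word $v$ has an initial segment $v'$ with $\nu(v')=s$ whose last letter is outside $D$. Then $v'\in B$, that is, $s\in A$. This contradiction shows that $X(s,N)$ misses $C$.
\end{proof}

When $\mathcal F$ is a filter, ``for $\mathcal F$-most $x$'' means that the set of such $x$ belongs to $\mathcal F$. Our notation for cardinal invariants is that of~\cite{blass}.

\section{A convergence principle and its gruff ultrafilter}

\begin{definition}
Let $\lambda$ be a regular cardinal. A sequence $\langle\gamma_\sigma:\sigma\leq\lambda\rangle$ of ultrafilters on $\omega\times\omega$ is an \textbf{escaping $\lambda$-sequence} if
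\begin{enumerate}
\item every element of $\gamma_\lambda$ belongs to $\gamma_\sigma$ for all sufficiently large $\sigma<\lambda$;
\item for every $\tau<\lambda$ there is a narrow set $D_\tau\in\bigcap_{\sigma\leq\tau}\gamma_\sigma$;
\item no narrow set belongs to $\gamma_\lambda$.
\end{enumerate}
\end{definition}

Letters chosen according to $\gamma_\lambda$ create limit points in $X$, whereas letters from a fixed narrow set do not. A given set $B$ cannot tell $\gamma_\lambda$ from $\gamma_\sigma$ once $\sigma$ is large, so we may use $\gamma_\sigma$ wherever a limit point would fall on the wrong side of $B$. The first lemma organizes these replacements for several sets at once.

For $k\geq1$, let $\Sigma_k$ be the set of nonempty finite sequences from $\{0,\dots,k\}$. We write $u\wedge j$ for the result of replacing each entry of $u$ by its minimum with~$j$.

\begin{lemma}\label{labels}
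There is an ultrafilter $\mathcal E_k$ on $\Sigma_k$ such that:
\begin{enumerate}
\item $\mathcal E_k$-most $u$ end with $k$;
\item every element of $\mathcal E_k$ contains a sequence together with a proper extension of it;
\item for every $i<k$ and $c:\Sigma_k\to2$, for $\mathcal E_k$-most $u$, we have $c(u'\wedge i)=c(u\wedge i)$ for all initial segments $u'$ of $u$ whose last entry exceeds $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix finitely many pairs $(i,c)$ as in (3). Let $z_0$ be the infinite sequence of zeros and $Y_0=\omega$. Given $z_i$ and $Y_i$, with $i<k$, choose an infinite $Y_{i+1}\subseteq Y_i$ on which $r\mapsto c(z_i\res(r+1))$ is constant for each $c$ paired with $i$. Obtain $z_{i+1}$ by changing $z_i$ to $i+1$ on $Y_{i+1}$.

Then $z_k\wedge i=z_i$, and $z_k(r)>i$ exactly when $r\in Y_{i+1}$. So the sequences $z_k\res(r+1)$, for $r\in Y_k$, satisfy (1) and the given instances of (3). They form an infinite chain, which cannot be covered by finitely many antichains. Hence the sets required by (1) and (3), together with the complements of all antichains, have the finite intersection property.
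\end{proof}

For an ultrafilter $p$ on $W$ and $B\subseteq W$, let
\[
p[B]=\{w\in W: wv\in B\text{ for $p$-most }v\}.
\]
The map $B\mapsto p[B]$ is a Boolean homomorphism. The usual product of ultrafilters is given by $B\in pq\iff q[B]\in p$, and satisfies $(pq)[B]=p[q[B]]$. We regard ultrafilters on $\omega\times\omega$ as ultrafilters on one-letter words.

For each countable limit ordinal $\beta$, fix an ultrafilter $\mathcal L_\beta$ on $\beta$ containing the final segments. Given ultrafilters $p_0,\dots,p_k$ on $\omega\times\omega$, define ultrafilters $p_j^\beta$ on the nonempty words, for $j\leq k$ and $\beta<\omega_1$, by
\[
p_j^0=p_j,\qquad
p_j^{\beta+1}=\lim_{u\to\mathcal E_k}p^\beta_{u\wedge j},\qquad
p_j^\beta=\lim_{\xi\to\mathcal L_\beta}p_j^\xi\quad(\beta\text{ a limit}).
\]
Here $p_u^\beta$ stands for the product $p^\beta_{u(0)}\cdots p^\beta_{u(|u|-1)}$. Raising the Cantor--Bendixson rank by iterated limits is familiar from Baumgartner's ordinal ultrafilters~\cite{baumgartner}.

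\begin{lemma}\label{rank}
Suppose that $p_k$ contains no narrow set. If $S\subseteq X$ and $\nu^{-1}(S)\in p_k^\beta$, then $S^{(\xi)}\neq\varnothing$ for all $\xi<\beta$.
\end{lemma}

\begin{proof}
Call an ultrafilter on $W$ \emph{wide} if each of its elements contains, for some word $x$ and some $m$, the words $x(m,n)$ for infinitely many $n$. The ultrafilter $p_k$ is wide, and wideness is preserved by limits and by multiplication on the left. By Lemma~\ref{labels}(1) and induction, $p_u^\beta$ is wide whenever $u$ ends with $k$.

Let $R=\nu^{-1}(S)$. We prove by induction on $\beta$ that, if $w\in p_k^\beta[R]$ and $\xi<\beta$, then $\nu(wv)\in S^{(\xi)}$ for some nonempty $v$. The zero and limit cases are immediate.

Suppose that $w\in p_k^{\beta+1}[R]$. By parts (1) and (2) of Lemma~\ref{labels}, there are $u,u'\in\Sigma_k$, both ending with $k$, such that $w$ belongs to $p_u^\beta[R]$ and to $p_{uu'}^\beta[R]$. Thus $w\in p_u^\beta\big[R\cap p_{u'}^\beta[R]\big]$. By wideness there are $x$ and $m$ such that
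\[
w_n=wx(m,n)\in R\cap p_{u'}^\beta[R]
\]
for infinitely many $n$. The point $s=\nu(w_n)$ does not depend on $n$, and lies in $S$. As $u'$ ends with $k$, each of these $w_n$ has an extension in $p_k^\beta[R]$. By the induction hypothesis, $S^{(\xi)}$ meets $X(s,n)\setminus\{s\}$ for every $\xi<\beta$. So $s$ is a limit point of $S^{(\xi)}$ for every $\xi<\beta$, and therefore $s\in S^{(\beta)}$.
\end{proof}

\begin{lemma}\label{closed}
Let $i<k$, $B\subseteq W$ and $D\in p_0\cap\dots\cap p_i$. Suppose that $p_u^\beta[B]=p_{u\wedge i}^\beta[B]$ for all $\beta<\omega_1$ and $u\in\Sigma_k$. Then $H(B,D)\in p_k^\beta$ for all $\beta<\omega_1$.
\end{lemma}

\begin{proof}
We show by induction on $\beta$ that, for every $j\leq k$ and $w\in W$, the following hold for $p_j^\beta$-most $v$:
\begin{itemize}
\item[(a)] if $j\leq i$, then all letters of $v$ belong to $D$;
\item[(b)] if an initial segment $v'$ of $v$ ends with a letter outside $D$, then $wv'\in B\iff wv\in B$.
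\end{itemize}
The zero and limit cases are clear, and so is the successor case for $j\leq i$. Consider the step from $\beta$ to $\beta+1$ for $j>i$.

Let $c(u)=1$ if $w\in p_u^\beta[B]$, and $c(u)=0$ otherwise. By hypothesis, $c(u)=c(u\wedge i)$ for all $u$. Take $u$ as in Lemma~\ref{labels}(3), and let $t=u\wedge j$ have length $l$. Then
\[
c(t\res(r+1))=c(t)\quad\text{whenever }t(r)>i.
\]
For $p^\beta_{t(0)}$-most $v_0$, \dots, for $p^\beta_{t(l-1)}$-most $v_{l-1}$, two things are true of every $r<l$. First, $wv_0\cdots v_r\in B$ if and only if $c(t\res(r+1))=1$. Second, $v_r$ satisfies (a) and (b) with $t(r)$ in place of $j$ and $wv_0\cdots v_{r-1}$ in place of $w$.

Let $v=v_0\cdots v_{l-1}$, and let $v'$ be an initial segment of $v$ whose last letter is outside $D$. By (a), that letter lies in some $v_r$ with $t(r)>i$. Hence
\[
wv'\in B\iff wv_0\cdots v_r\in B\iff c(t)=1\iff wv\in B.
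\]
So (b) holds for $p^\beta_{u\wedge j}$-most $v$. This is true for $\mathcal E_k$-most $u$, which completes the induction. Now take $w$ empty and $j=k$.
\end{proof}

\begin{lemma}\label{level}
Let $\langle\gamma_\sigma:\sigma\leq\lambda\rangle$ be an escaping $\lambda$-sequence, where $\lambda>\omega_1$. For every $B\subseteq W$ there is $\delta(B)<\lambda$ with the following property. If $p_j=\gamma_{\sigma_j}$ for $j\leq k$, and $\sigma_j\geq\delta(B)$ whenever $i\leq j\leq k$, then $p_u^\beta[B]=p_{u\wedge i}^\beta[B]$ for all $\beta<\omega_1$ and $u\in\Sigma_k$.
\end{lemma}

\begin{proof}
Since $W$ is countable, for every $C\subseteq W$ we have $\gamma_\sigma[C]=\gamma_\lambda[C]$ for all sufficiently large $\sigma$. For $\delta<\lambda$, let $\mathcal S_\delta$ be the closure of $\{B\}$ under all operations $C\mapsto q_j^\beta[C]$, where $\beta<\omega_1$ and $(q_0,\dots,q_k)$ is any finite tuple from $\{\gamma_\sigma:\sigma<\delta\}\cup\{\gamma_\lambda\}$. These families form a continuous increasing chain, and $|\mathcal S_\delta|\leq|\delta|+\aleph_1<\lambda$. So we can choose $\delta=\delta(B)<\lambda$ such that $\gamma_\sigma[C]=\gamma_\lambda[C]$ for all $C\in\mathcal S_\delta$ and $\sigma\geq\delta$.

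Given the $p_j$, let $q_j=\gamma_\lambda$ if $\sigma_j\geq\delta$, and $q_j=p_j$ otherwise. By induction on $\beta$, we have $p_j^\beta[C]=q_j^\beta[C]$ for all $j$ and all $C\in\mathcal S_\delta$. Indeed, this agreement passes to products because $\mathcal S_\delta$ is closed under the $q_j^\beta$, and it clearly passes to limits. In particular, $p_u^\beta[B]=q_u^\beta[B]$ for all $u$. Finally, $q_j=q_i$ for $j\geq i$. Another induction gives $q_j^\beta=q_i^\beta$ for $j\geq i$, and therefore $q_u^\beta=q_{u\wedge i}^\beta$.
\end{proof}

\begin{theorem}\label{criterion}
If there is an escaping $\lambda$-sequence for some regular $\lambda>\omega_1$, then there is a gruff ultrafilter.
\end{theorem}

\begin{proof}
By Lemma~\ref{reduction}, it suffices to show that the sets $H(B,D_{\delta(B)})$, for $B\subseteq W$, and the complements of the sets $\nu^{-1}(S)$, for scattered $S$, together have the finite intersection property.

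Let $B_0,\dots,B_{k-1}$ be listed so that $\delta(B_0)\leq\dots\leq\delta(B_{k-1})$. Put $p_j=\gamma_{\delta(B_j)}$ for $j<k$, and $p_k=\gamma_\lambda$. By Lemmas~\ref{level} and~\ref{closed}, each $H(B_i,D_{\delta(B_i)})$ belongs to $p_k^\beta$ for every $\beta<\omega_1$. By Lemma~\ref{rank}, if $S$ is scattered then the complement of $\nu^{-1}(S)$ belongs to $p_k^\beta$ for all sufficiently large $\beta<\omega_1$.
\end{proof}

\section{There are gruff ultrafilters if $\mathfrak u\leq\mathfrak d$ and $\cf(\mathfrak d)>\aleph_1$}

Before turning to forcing, we give two sources of escaping sequences. For $f\in\omega^\omega$, let $\Gamma_f=\{(m,n):n\leq f(m)\}$. We use the standard fact that, if $\mathcal V$ is a P-point, then its Fubini square $\mathcal V\otimes\mathcal V$ is generated by the sets $(V\times V)\setminus\Gamma_f$, where $V\in\mathcal V$ and $f\in\omega^\omega$. To see this, given $A\in\mathcal V\otimes\mathcal V$, take a pseudointersection of those vertical sections of $A$ that belong to $\mathcal V$.

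\begin{theorem}\label{small}
If $\mathfrak u\leq\mathfrak d$, then there is an escaping $\cf(\mathfrak d)$-sequence. If moreover $\cf(\mathfrak d)>\aleph_1$, then there is a gruff ultrafilter.
\end{theorem}

\begin{proof}
Let $\mathcal V$ be a nonprincipal ultrafilter with a base of size $\mathfrak u$. If $\mathcal V$ is a P-point, let $\gamma=\mathcal V\otimes\mathcal V$. Otherwise some $\varphi\in\omega^\omega$ is neither constant nor finite-to-one on any element of $\mathcal V$, and we let $\gamma$ be the image of $\mathcal V$ under $n\mapsto(\varphi(n),n)$. In both cases $\gamma$ has a base $\{A_\xi:\xi<\mathfrak d\}$, it contains no narrow set, and all its elements meet infinitely many columns $\{m\}\times\omega$.

Suppose that $R$ meets infinitely many columns. Let $g_R(m)$ be the least $n$ with $(m',n)\in R$, where $m'\geq m$ is the first column from $m$ on that $R$ meets. If $f$ is increasing and $f\not\leq^*g_R$, then $R\cap\Gamma_f$ also meets infinitely many columns. As in~\cite{ketonen,fh}, a single $f$ works for any family of fewer than $\mathfrak d$ such sets $R$.

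Let $\lambda=\cf(\mathfrak d)$, and let $\langle\xi_\tau:\tau<\lambda\rangle$ be increasing and cofinal in $\mathfrak d$. Recursively choose $D_\tau=\Gamma_f$, where $f$ works for all those finite intersections from
\[
\{A_\xi:\xi<\xi_\tau\}\cup\{D_\sigma:\sigma<\tau\}
\]
that meet infinitely many columns. For each $\sigma<\lambda$, the family $\{A_\xi:\xi<\xi_\sigma\}\cup\{D_\tau:\tau\geq\sigma\}$ has the finite intersection property, as one sees by adding the $D_\tau$ in increasing order of $\tau$. Extend it to an ultrafilter $\gamma_\sigma$, and put $\gamma_\lambda=\gamma$.
\end{proof}

\begin{corollary}
If $\mathfrak u<\mathfrak d$, then there is a gruff ultrafilter.
\end{corollary}

\begin{proof}
It is well known that $\mathfrak d$ is then regular. Indeed, let $\mathcal V$ have a base of size $\mathfrak u$. The functions $n\mapsto f(\min(V\setminus n))$, for $V$ in this base and $f$ in a cofinal subset of $\omega^\omega/\mathcal V$, form a dominating family. So $\mathfrak d$ is the cofinality of the linear order $\omega^\omega/\mathcal V$. Since $\mathfrak d>\aleph_1$, Theorem~\ref{small} applies.
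\end{proof}

\begin{theorem}\label{ppoint}
Suppose that $\mathfrak b>\aleph_1$, and that there is a P-point with no selective ultrafilter Rudin--Keisler below it. Then there is a gruff ultrafilter.
\end{theorem}

\begin{proof}
Let $\mathcal V$ be such a P-point. We claim that for every $f\in\omega^\omega$ there is $g\in\omega^\omega$ such that $\Gamma_g\setminus\Gamma_f$ meets $V\times V$ for all $V\in\mathcal V$.

Partition $\omega$ into consecutive finite intervals $I_j$ with $f(m)<\min I_{j+2}$ for $m\in I_j$, and let $h$ send $I_j$ to $j$. The P-point $h(\mathcal V)$ is not selective, so it is not a Q-point. Thus $\omega$ has a partition into finite pieces such that every element of $h(\mathcal V)$ has two points in one piece. Let $g(m)$ be the largest $n$ such that $h(m)$ and $h(n)$ lie in the same piece. Given $V\in\mathcal V$, shrink it so that $h$ has constant parity on $V$. There are $m,n\in V$ with $h(m)<h(n)$ in one piece, and then $f(m)<n\leq g(m)$. This proves the claim.

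Let $\lambda\geq\mathfrak b$ be the cofinality of $\omega^\omega/\mathcal V$, and let $\langle f_\sigma:\sigma<\lambda\rangle$ be increasing and cofinal in this order. Choose $g_\sigma$ for $f_\sigma$ as in the claim. Let $\gamma_\sigma$ be an ultrafilter containing $\Gamma_{g_\sigma}\setminus\Gamma_{f_\sigma}$ and $V\times V$ for all $V\in\mathcal V$. These ultrafilters converge to $\gamma_\lambda=\mathcal V\otimes\mathcal V$. For $\tau<\lambda$, some $g$ bounds $\{g_\sigma:\sigma\leq\tau\}$ modulo $\mathcal V$, and then $\Gamma_g\in\gamma_\sigma$ for all $\sigma\leq\tau$. So Theorem~\ref{criterion} applies.
\end{proof}

\begin{question}
Does the existence of a P-point imply the existence of a gruff ultrafilter? Does $\mathfrak u=\aleph_1$?
\end{question}

\section{Gruff ultrafilters in a model without P-points}

Fix a regular cardinal $\lambda\geq\omega_2$. We will add a sequence of finite colourings of $\omega$ for each branch of the binary tree of height $\lambda$. The colourings of two branches that split late will differ by shifts that seldom change. Choosing these shifts against a given P-point will destroy it; the use of cyclic shifts of finite colourings for this purpose goes back to Chodounsk\'y and Guzm\'an~\cite{cg}. The conditions will be open sets of a translation-invariant topology on a group, and this will let us find an escaping sequence by means of idempotent ultrafilters.

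Let $Z=2^{\leq\lambda}$, and write $|z|$ for the length of $z\in Z$. Let $T$ be the set of elements of $Z$ of successor length, which we call \emph{nodes}. A node $e$ \emph{lies on} $z$ if $e\subseteq z$. Let
\[
L=\bigoplus_{n<\omega}\mathbb Z/(n+1),
\]
and let $i1_n\in L$ have value $i$ at $n$ and $0$ elsewhere. Let $\Omega$ be the group of finitely supported functions $x:T\times\omega\to L$. We refer to the second argument as \emph{time}. The \emph{token} $[u,e,k]\in\Omega$ has value $u$ at $(e,k)$ and $0$ elsewhere. For $x\in\Omega$ and $z\in Z$, define the eventually constant function $x_z:\omega\to L$ by
\[
x_z(k)=\sum_{e\subseteq z}\ \sum_{l\leq k}x(e,l).
\]
For $a\subseteq Z$, let $\ker a=\{x\in\Omega:x_z=0\text{ for all }z\in a\}$. A set $U\subseteq\Omega$ is \emph{$a$-invariant} if $U+\ker a=U$. For $\alpha\leq\lambda$, let $\Omega_\alpha$ be the subgroup generated by the tokens at nodes of length less than $\alpha$.

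A \emph{move} is a triple $(\rho,v,k)\in\Omega\times L\times\omega$. Let $\mathcal M$ be a filter on the set of moves and $e$ a node. We say that $U\subseteq\Omega$ \emph{absorbs $\mathcal M$ at $e$} if, for all $x\in U$ and $u\in L$,
\[
x+\rho+[u+v,e,k]\in U\quad\text{for $\mathcal M$-most }(\rho,v,k).
\]

\begin{definition}\label{topologies}
By recursion on $\alpha\leq\lambda$ we define the $\alpha$-open subsets of $\Omega$, a filter $\mathcal G_\alpha$ on $\Omega$ and, if $\alpha<\lambda$, a filter $\mathcal M_\alpha$ on the set of moves.

A set $U$ is \textbf{$\alpha$-open} if
\begin{itemize}
\item[(A$_\alpha$)] for each $x\in U$ there is a finite $S\subseteq Z$ with $x+(\Omega_\alpha\cap\ker S)\subseteq U$, and
\item[(B$_\alpha$)] $U$ absorbs $\mathcal M_{|e|}$ at $e$ for every node $e$ with $|e|<\alpha$.
\end{itemize}
These sets form a translation-invariant topology. The filter $\mathcal G_\alpha$ is generated by the neighbourhoods of $0$ and the dense open sets of this topology.

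A set $E$ of moves belongs to $\mathcal M_0$ if it contains $(0,0,k)$ for all but finitely many $k$. For a limit $\alpha$, it belongs to $\mathcal M_\alpha$ if it belongs to $\mathcal M_\beta$ for all sufficiently large $\beta<\alpha$. It belongs to $\mathcal M_{\beta+1}$ if there is $r<\omega$ such that
\begin{quote}
for all but finitely many $n$, for $\mathcal G_{\beta+1}$-most $\rho$, for all but at most $r$ values $i\in\mathbb Z/(n+1)$, for $\mathcal M_\beta$-most $(\rho',v,k)$,
\end{quote}
we have $(\rho+\rho',\,i1_n+v,\,k)\in E$.
\end{definition}

All these filters are proper. The topologies become coarser as $\alpha$ increases, and \emph{open} will mean $\lambda$-open.

\begin{lemma}\label{basic}
If $\alpha<\lambda$, $N<\omega$ and $U\ni0$ is $\alpha$-open, then $\mathcal M_\alpha$-most moves $(\rho,v,k)$ satisfy $\rho\in U$, $k>N$, and $v(n)=0$ for all $n\leq N$. Moreover, $\Omega_\alpha$ is $\alpha$-open for every $\alpha\leq\lambda$.
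\end{lemma}

\begin{proof}
The first assertion is proved by induction. In the step from $\beta$ to $\beta+1$, note that $\mathcal G_{\beta+1}$-most $\rho$ lie in $U$, and that $U-\rho$ is then a $\beta$-open set containing $0$. The second assertion follows by another induction: if $\beta<\alpha$ and $\Omega_\beta$ is $\beta$-open, then $\mathcal M_\beta$-most moves have $\rho\in\Omega_\beta$.
\end{proof}

The filters were defined so that openness need only be checked up to one level.

\begin{lemma}\label{transfer}
Let $\alpha<\lambda$. Suppose that $U$ satisfies \textup{(A$_\lambda$)} and \textup{(B$_\alpha$)}, and absorbs $\mathcal M_\alpha$ at every node of length at least $\alpha$. Then $U$ absorbs $\mathcal M_\beta$ at all these nodes whenever $\alpha\leq\beta<\lambda$. In particular, $U$ is open.
\end{lemma}

\begin{proof}
We use induction on $\beta$, the limit case being clear. If the assertion holds up to and including $\beta$, then $U$ is $(\beta+1)$-open. So for $x\in U$ we have $x+\rho\in U$ for $\mathcal G_{\beta+1}$-most $\rho$. Now apply the assertion for $\beta$ to $x+\rho$ and $u+i1_n$, for arbitrary $n$ and $i$.
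\end{proof}

For a countable $a\subseteq Z$, let $\hgt(a)<\lambda$ be the least successor ordinal $h$ such that no node of length $h$ lies on two elements of $a$.

\begin{lemma}\label{key}
Let $a\subseteq Z$ be countable and $h=\hgt(a)$. If $U$ is $a$-invariant and $(h+1)$-open, then $U$ is open, and it absorbs $\mathcal M_\beta$ at $e$ whenever $\beta\geq h$ and $|e|\geq h$.
\end{lemma}

\begin{proof}
Define a homomorphism $\varphi:\Omega\to\Omega_{h+1}$ as follows. It fixes the tokens at nodes of length at most $h$. A token at a longer node $e$ is moved to $e\res h$ if $e$ lies on an element of $a$, and is deleted otherwise. By the choice of $h$, we have $y-\varphi(y)\in\ker a$ for all $y\in\Omega$.

For $s\in Z$, let $s'$ be the element of $a$ that shares a node of length $h$ with $s$, if there is one, and let $s'=s\res h$ otherwise. Then $\varphi(y)_s=y_{s'}$. Let $x\in U$, and let $S$ witness (A$_{h+1}$) at $x$. If $y\in\ker\{s':s\in S\}$, then $x+\varphi(y)\in U$, and hence $x+y\in U$. So (A$_\lambda$) holds.

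Now let $|e|\geq h$. If $e$ lies on an element of $a$, then a token at $e$ is congruent modulo $\ker a$ to the same token at $e\res h$, where $U$ absorbs $\mathcal M_h$. Otherwise the tokens at $e$ belong to $\ker a$, and we use Lemma~\ref{basic}. In both cases $U$ absorbs $\mathcal M_h$ at $e$, so Lemma~\ref{transfer} applies.
\end{proof}

\begin{definition}
The forcing notion $\mathbb P$ consists of the nonempty open subsets of $\Omega$ that are $a$-invariant for some countable $a\subseteq Z$, ordered by inclusion. We say that $a$ \textbf{supports} a family of conditions if all of them are $a$-invariant.
\end{definition}

Two conditions are compatible exactly when they intersect.

\begin{lemma}\label{ccc}
The forcing $\mathbb P$ is c.c.c. If a countable $a$ supports a maximal antichain $\mathcal A$ and $\hgt(a)<\alpha\leq\lambda$, then $\bigcup\mathcal A$ is dense in the topology of $\alpha$-open sets. Consequently, all its translates belong to $\mathcal G_\alpha$.
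\end{lemma}

\begin{proof}
If $S\subseteq Z\setminus\{\varnothing\}$ is finite, then any eventually constant functions can be prescribed as $x_z$ for $z\in S$. This follows by induction on $|S|$, because a maximal element of $S$ has a node that lies on no other element of $S$.

Given conditions $U_\xi$ for $\xi<\omega_1$, choose $x^\xi$ and finite $S_\xi\subseteq Z\setminus\{\varnothing\}$ with $x^\xi+\ker S_\xi\subseteq U_\xi$. There are only countably many eventually constant functions. So the $\Delta$-system lemma gives $\xi\neq\eta$ such that $x^\xi_z=x^\eta_z$ for all $z\in S_\xi\cap S_\eta$. By the previous paragraph, $U_\xi\cap U_\eta\neq\varnothing$.

For the second assertion, let $O$ be nonempty and $\alpha$-open. Then $O+\ker a$ is a union of translates of $O$, so it is $\alpha$-open. By Lemma~\ref{key} it is a condition, and hence it meets an element of $\mathcal A$. That element is $a$-invariant, so it meets $O$.
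\end{proof}

For $z\in Z$, $k<\omega$ and $t\in L$, the set $\{x:x_z(k)=t\}$ is $\{z\}$-invariant. It is $2$-open by Lemma~\ref{basic}, since $\Omega_1=\{0\}$, and hence open by Lemma~\ref{key}. A generic filter $G$ therefore determines functions $g_z:\omega\to L$ by
\[
g_z(k)=t\iff\{x:x_z(k)=t\}\in G.
\]
We say that a function $d$ \emph{changes} at $k\geq1$ if $d(k)\neq d(k-1)$.

\begin{lemma}\label{changes}
If $z\neq w$, then $\mathbb P$ forces that $g_z-g_w$ changes infinitely often.
\end{lemma}

\begin{proof}
Let $e$ be a shortest node that lies on exactly one of $z$ and $w$, and fix a nonzero $u\in L$. Let $x$ belong to a condition $U$. By (B$_\lambda$) and Lemma~\ref{basic}, $U$ contains a point $y=x+\rho+[u+v,e,k]$ with $\rho\in\Omega_{|e|}$, with $u+v\neq0$, and with $k$ as large as we wish. Since $\rho_z=\rho_w$, the function $y_z-y_w$ changes at $k$ if $k$ is large. The points of $U$ that have the same values as $y$ for $z$ and $w$ at times $k-1$ and $k$ form a condition, which forces a change at $k$.
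\end{proof}

\begin{theorem}\label{noppoints}
$\mathbb P$ forces that there are no P-points.
\end{theorem}

\begin{proof}
Suppose that $U_0$ forces $\dot{\mathcal V}$ to be a P-point. Each colouring $k\mapsto g_z(k)(n)$ is constant on an element of $\dot{\mathcal V}$. So for each $z\in2^\lambda$ there are names $\dot\varepsilon_z$ and $\dot f_z$, for elements of $\prod_n\mathbb Z/(n+1)$ and of $\omega^\omega$, such that $U_0$ forces
\[
P_z=\{k:(\forall n)(f_z(n)\leq k\Rightarrow g_z(k)(n)=\varepsilon_z(n))\}\in\dot{\mathcal V}.
\]
Let $\mathcal A_{z,n}$ be a maximal antichain deciding $\dot\varepsilon_z(n)$ and $\dot f_z(n)$. Let $a_z\ni z$ be a countable set that supports $\mathcal A_{z,n}$ for all $n$.

There are distinct $z,w\in2^\lambda$ and an ordinal $\xi$ such that $\hgt(a_z)=\hgt(a_w)=\xi$ and $z\res\xi=w\res\xi$. Otherwise we could define $z^*\in2^\lambda$ recursively, making $z^*(\xi)\neq z(\xi)$ for the unique $z\supseteq z^*\res\xi$ with $\hgt(a_z)=\xi$, if there is one. This is absurd at $\xi=\hgt(a_{z^*})$.

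Fix such $z$ and $w$. Let $\beta\geq\xi$ be the length of their longest common initial segment, and let $\alpha=\beta+1$. Write $d_x=x_z-x_w$, and note that $d_\rho=0$ for $\rho\in\Omega_\alpha$.

A \emph{certificate} for $(k,t)\in\omega\times L$ is a set $O\cap O'$ where, for some $n$, we have $O\in\mathcal A_{z,n}$ and $O'\in\mathcal A_{w,n}$, and the values that they decide satisfy
\[
f_z(n)\leq k,\qquad f_w(n)\leq k,\qquad \varepsilon_z(n)-\varepsilon_w(n)\neq t(n).
\]
Fix $x^0\in U_0$ and $N\geq1$ above all times in the support of $x^0$. Let $U$ be the set of all $x\in\Omega$ such that, whenever $d_x$ changes at some $k\geq N$, the point $x$ lies in a certificate for $(k,d_x(k))$. This set contains $x^0$ and is $(a_z\cup a_w)$-invariant. We show that it is open by checking the hypotheses of Lemma~\ref{transfer}.

Let $x\in U$, and choose a certificate containing $x$ for each of the finitely many changes of $d_x$ from $N$ on. Intersecting their first and their second factors separately, we obtain an open $a_z$-invariant set $C$ and an open $a_w$-invariant set $C'$, both containing $x$. Every $y\in C\cap C'$ with $d_y=d_x$ belongs to $U$. This gives (A$_\lambda$). It also shows that the $\alpha$-open set $C\cap C'\cap(x+\Omega_\alpha)$ is contained in $U$, which gives (B$_\alpha$).

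Now fix also $u\in L$ and a node $e$ with $|e|\geq\alpha$. Let $t$ be the eventual value of $d_x$. Let $s$ be $1$, $-1$ or $0$ according as $e$ lies on $z$, on $w$ or on neither. We go through the quantifiers that define $\mathcal M_\alpha$.

Let $n$ be arbitrary. By Lemma~\ref{ccc}, applied separately to $a_z$ and $a_w$, for $\mathcal G_\alpha$-most $\rho$ we have $\rho\in\Omega_\alpha$ and
\[
x+\rho\in(C\cap O)\cap(C'\cap O')\quad\text{for some }O\in\mathcal A_{z,n},\ O'\in\mathcal A_{w,n}.
\]
Fix such a $\rho$, and consider the values decided by $O$ and $O'$. If $s\neq0$, discard the single $i$ for which $t(n)+s(u(n)+i)=\varepsilon_z(n)-\varepsilon_w(n)$. For any remaining $i$, apply Lemma~\ref{key} separately to $C\cap O$ and $C'\cap O'$. It shows that for $\mathcal M_\beta$-most $(\rho',v,k)$ both sets contain
\[
y=x+\rho+\rho'+[u+i1_n+v,e,k].
\]
By Lemma~\ref{basic} we may also require that $\rho'\in\Omega_\alpha$, that $v(n)=0$, and that $k$ exceeds $f_z(n)$, $f_w(n)$ and all times in the support of $x$.

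Then $d_y$ agrees with $d_x$ below $k$, and equals $t+s(u+i1_n+v)$ from $k$ on. The old changes keep their certificates because $y\in C\cap C'$. If $d_y$ changes at $k$, then $s\neq0$ and $O\cap O'$ is a certificate for $(k,d_y(k))$. Thus $y\in U$, and $U$ absorbs $\mathcal M_\alpha$ at $e$.

Hence $U\cap U_0$ is a condition. Let $G$ be a generic filter containing it, and let $d=g_z-g_w$. Suppose that $d$ changes at $k\geq N$. Some element of $G$ consists of points $x\in U$ for which $d_x$ agrees with $d$ at $k-1$ and $k$, so it is covered by certificates for $(k,d(k))$. By genericity, $G$ contains one of these certificates. Thus there is $n$ such that
\[
f_z(n)\leq k,\qquad f_w(n)\leq k,\qquad d(k)(n)\neq\varepsilon_z(n)-\varepsilon_w(n).
\]
It follows that $P_z\cap P_w$ contains no $k'\geq k$ with $d(k')=d(k)$. By Lemma~\ref{changes}, $d$ does change at some time from $N$ on, and we conclude that $P_z\cap P_w$ is finite. This is impossible, as both sets belong to the P-point.
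\end{proof}

It remains to find an escaping sequence. The difficulty is that $\hgt(a\cup b)$ may be much larger than $\hgt(a)$ and $\hgt(b)$. We overcome it with the argument used in ultrafilter proofs of the Hales--Jewett theorem~\cite{bbh}.

The ultrafilters on $\Omega$ form a compact right topological semigroup, where $A\in p+q$ if and only if $\{x:A-x\in q\}\in p$. We need the following facts about compact right topological semigroups~\cite[Chapters 1 and 2]{hs}. Idempotents exist, and are ordered by $p\leq q\iff p=p+q=q+p$. Below every idempotent there is a minimal one. An idempotent is minimal if and only if it belongs to every two-sided ideal. Consequently, a surjective homomorphism between such semigroups preserves minimality.

\begin{lemma}\label{theta}
There is an ultrafilter $\theta\supseteq\mathcal G_\lambda$ with the following property. For every $\sigma<\lambda$ there is an ultrafilter $\theta_\sigma$, containing all $\sigma$-open neighbourhoods of $0$, such that $\theta$ and $\theta_\sigma$ contain the same $a$-invariant sets whenever $a$ is countable and $\hgt(a)<\sigma$.
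\end{lemma}

\begin{proof}
For $\sigma\leq\lambda$, let $K_\sigma$ be the set of ultrafilters that contain all $\sigma$-open neighbourhoods of $0$. By translation invariance these are compact semigroups, and they increase with $\sigma$. The ultrafilters extending $\mathcal G_\lambda$ form a nonempty closed set $I\subseteq K_\lambda$, which is a two-sided ideal. Indeed, if $O$ is dense and open, then $O-x$ is dense and open for all $x$, and is a neighbourhood of $0$ for all $x\in O$.

Let $\pi_a$ be the continuous homomorphism induced on ultrafilters by the quotient map $\Omega\to\Omega/\ker a$. We claim that $\pi_a[K_\sigma]=\pi_a[K_\lambda]$ when $\hgt(a)<\sigma$. Let $q\in K_\lambda$. If $O\ni0$ is $\sigma$-open, then $O+\ker a$ is open by Lemma~\ref{key}, so it belongs to $q$. Hence $O$ meets every $a$-invariant element of $q$. Some $p\in K_\sigma$ therefore contains all these elements, and $\pi_a(p)=\pi_a(q)$.

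Let $F_\sigma$ be the set of $p\in I$ for which there is $p'\in K_\sigma$ such that $\pi_a(p)=\pi_a(p')$ for all countable $a$ with $\hgt(a)<\sigma$. It is a projection of a compact set, so it is closed. It suffices to show that finitely many of the $F_\sigma$ always have a common element.

Given $\sigma_1<\dots<\sigma_r<\lambda$, successively choose idempotents $p_1\geq\dots\geq p_r\geq p$ that are minimal in $K_{\sigma_1},\dots,K_{\sigma_r},K_\lambda$, respectively. Then $p\in I$. If $\hgt(a)<\sigma_j$, then $\pi_a(p_j)$ is a minimal idempotent of $\pi_a[K_{\sigma_j}]=\pi_a[K_\lambda]$, and $\pi_a(p)\leq\pi_a(p_j)$. So $\pi_a(p)=\pi_a(p_j)$, and $p\in F_{\sigma_j}$.
\end{proof}

\begin{theorem}\label{escaping}
$\mathbb P$ forces that there is an escaping $\lambda$-sequence.
\end{theorem}

\begin{proof}
In the ground model, fix $\theta$ and the $\theta_\sigma$ from Lemma~\ref{theta}, and a nonprincipal ultrafilter $\mathcal W$ on $\omega$. Let $\dot A$ be a name for a subset of $\omega\times\omega$. We say that $x\in\Omega$ \emph{favours} $\dot A$ if
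\begin{quote}
for $\mathcal W$-most $m$, for $\theta$-most $\rho$, for $\mathcal W$-most $n$, for $\theta$-most $\rho'$, the point $x+\rho+\rho'$ lies in a condition that forces $(m,n)\in\dot A$.
\end{quote}
By Lemma~\ref{ccc}, given any $y\in\Omega$ and any maximal antichain, $y+\rho'$ lies in an element of the antichain for $\theta$-most $\rho'$. Also, $\theta$ contains all neighbourhoods of $0$. These two facts give the following.
\begin{enumerate}
\item Every point favours $\omega\times\omega$. If $x$ favours $\dot A\cup\dot B$, then it favours $\dot A$ or $\dot B$.
\item If $x$ favours $\dot A$ and lies in a condition that forces $\dot A\subseteq\dot B$, then $x$ favours $\dot B$.
\item If $\dot f$ names an element of $\omega^\omega$, then no point favours $\Gamma_{\dot f}$. Indeed, $x+\rho$ lies in a condition deciding $\dot f(m)$ before $n$ is chosen.
\end{enumerate}

Let $G$ be generic. Call $A\subseteq\omega\times\omega$ \emph{large} if there are a name $\dot A$ for $A$ and a condition $U\in G$ such that every condition below $U$ has a point favouring $\dot A$. By (2), the choice of the name does not matter, and supersets of large sets are large. By (3), narrow sets are not large.

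Suppose that $U$ witnesses that $A\cup B$ is large. Each condition below $U$ is either a witness for $\dot A$, or has an extension with no point favouring $\dot A$. By (1), such an extension is a witness for $\dot B$. By genericity, $A$ or $B$ is large. Thus the sets that are not large form a proper ideal, and we may choose an ultrafilter $\gamma_\lambda$ consisting of large sets.

For $\tau<\lambda$, let $0^\tau\in Z$ be the sequence of $\tau$ zeros, and put
\[
D_\tau=\{(m,n): g_{0^{\tau+1}}-g_{0^\tau}\text{ does not change at any }k\text{ with }m<k\leq n\}.
\]
This set is narrow by Lemma~\ref{changes}. For $\sigma<\lambda$, let $\mathcal F_\sigma$ consist of those $A\in\gamma_\lambda$ that have a name $\dot A$ with the following property: some countable $a$ with $\hgt(a)<\sigma$ supports maximal antichains deciding all the statements $(m,n)\in\dot A$. The $\mathcal F_\sigma$ increase, and by the countable chain condition their union is $\gamma_\lambda$. It now suffices to prove that
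\[
\mathcal F_\sigma\cup\{D_\tau:\sigma\leq\tau<\lambda\}
\]
has the finite intersection property, for then we can extend it to an ultrafilter $\gamma_\sigma$.

Let $A_1,\dots,A_r\in\mathcal F_\sigma$, with names $\dot A_j$, antichains and supports $a_j$ as in the definition. Let $J\subseteq[\sigma,\lambda)$ be finite. Let $O^j_{m,n}$ be the union of those elements of the corresponding antichain that force $(m,n)\in\dot A_j$. Take $U\in G$ witnessing that $\dot A_1\cap\dots\cap\dot A_r$ is large. Given a condition $U'\subseteq U$, choose $x\in U'$ that favours this intersection, and hence each $\dot A_j$.

In the statement that $x$ favours $\dot A_j$, we may replace the conclusion by $x+\rho+\rho'\in O^j_{m,n}$, again by Lemma~\ref{ccc}. The sets $O^j_{m,n}$ are $a_j$-invariant, so both quantifiers over $\theta$ are then applied to $a_j$-invariant sets. We may therefore replace $\theta$ by $\theta_\sigma$, and this ultrafilter is the same for all $j$. Moreover, $U'\cap(x+\Omega_\sigma)$ is a $\sigma$-open neighbourhood of $x$. Consequently there are $m$ above all times in the support of $x$, a number $n$, and a point
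\[
y\in U'\cap(x+\Omega_\sigma)\cap O^1_{m,n}\cap\dots\cap O^r_{m,n}.
\]

For $\tau\in J$, the function $y_{0^{\tau+1}}-y_{0^\tau}$ depends only on the tokens at the node $0^{\tau+1}$. There $y$ agrees with $x$, so this function does not change after time $m$. Consider the points of $U'\cap\bigcap_jO^j_{m,n}$ that have the same values as $y$ for $0^\tau$ and $0^{\tau+1}$, for all $\tau\in J$, at all times up to $n$. They form a condition below $U'$ that forces
\[
(m,n)\in\bigcap_{j=1}^r\dot A_j\cap\bigcap_{\tau\in J}\dot D_\tau.
\]
Since $U'$ was arbitrary, the intersection is nonempty in the extension.
\end{proof}

\begin{corollary}\label{main}
There is a c.c.c.\ forcing notion which forces that there are gruff ultrafilters and no P-points. In particular, if $\zfc$ is consistent, then it does not prove that the existence of a gruff ultrafilter implies the existence of a P-point.
\end{corollary}

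\begin{proof}
Take $\mathbb P$ for $\lambda=\omega_2$. It preserves cofinalities by Lemma~\ref{ccc}. There are no P-points in the extension by Theorem~\ref{noppoints}, and there is a gruff ultrafilter by Theorems~\ref{escaping} and~\ref{criterion}.
\end{proof}

\end{document}
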